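# Sound Waves in an Interacting Bose Gas in the Thermodynamic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N=\rho\Lambda$ bosons in $\mathbb R^3$ that initially fill a region of volume $\Lambda$. They interact through a pair potential $U/\rho$, where $U\ge0$ is smooth and compactly supported and $U(0)>0$. The initial state is a condensate carrying a smooth localized excitation. We prove that the Hartree equation describes this excitation in every bounded region and on every bounded time interval, with an error $O(\rho^{-1/2+\eta}+\Lambda^{-1})$ for any $\eta>0$. No relation between volume and density is assumed, so the thermodynamic limit may be taken before the mean-field limit. This answers a question of Deckert, Fröhlich, Pickl and Pizzo for these potentials and data. For the operator norm without localization, we extend the known range of validity from $\Lambda\le\rho^{1-\eta}$ to $\Lambda\le\rho^{2-\eta}$.

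## 1 Introduction

Much of what is known about the motion of many interacting bosons comes from comparison with a non-linear one-particle equation. For a gas of fixed volume with coupling constant $1/N$ this comparison is well understood [He, RS, Pi]. Sound, however, travels in a medium much larger than the range of the forces. To describe it, one lets $N$ particles occupy a large volume $\Lambda$ at density $\rho=N/\Lambda$ and considers
$$
i\partial_t\Psi_t=H\Psi_t,\qquad H=-\frac12\sum_{k=1}^N\Delta_{x_k}+\frac1\rho\sum_{j<k}U(x_j-x_k).\tag{1.1}
$$
With this scaling the speed of sound is of order one.

Deckert, Fröhlich, Pickl and Pizzo [DFPP] derived an effective equation for a localized excitation of such a gas when $1\ll\Lambda\ll\rho^{1/3}$. They reached $\Lambda\ll\rho$ after discarding a small part of the wave function. They asked whether $\Lambda$ can be sent to infinity at fixed $\rho$, and suggested comparing density matrices in a bounded region for this purpose. Petrat, Pickl and Soffer [PPS] treated the full wave function for $\Lambda\le\rho^{1-\eta}$. A gas with an impurity is studied in [LPS] for $\Lambda^3\ll\rho$.

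Ferretti and Koskinen [FK] and Ferretti [Fe] do take the volume to infinity first, on a torus. They prove convergence of the density matrix normalized to trace one. A localized excitation is a fraction of order $1/\Lambda$ of the gas and is invisible in that limit; the local problem is left open in [Fe]. Local estimates are known for lattice bosons [LRZ, DLL] and for pseudo-relativistic fermions [FPS], where the one-particle velocity is bounded.

Here we prove local estimates for (1.1) that are uniform in $\Lambda$. The interaction creates "bad" particles, which do not follow the Hartree evolution, throughout the gas. Their number and energy grow with $\Lambda$, and their velocities are unbounded. We must show that they do not gather at the point of observation.

We first truncate the kinetic energy so that, at a large distance $R$ from that point, speeds are $O(R)$. For the truncated dynamics we bound high moments of a local energy relative to the Hartree solution. We then show that this energy is too small to accelerate any particle to the truncation threshold.

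The strategy comes from classical mechanics. Local energies for infinite particle systems go back to Fritz and Dobrushin [FD]; see [DSS] for Schrödinger equations. In three dimensions, Caglioti, Marchioro and Pulvirenti [CMP] controlled the maximal velocity by averaging the work done on a fast particle along its trajectory. We replace their trajectory argument by a commutator estimate of Morawetz type [LS, CKSTT]. Grönwall estimates for the energy of fluctuations appear in [BOS]. Our passage from coherent states to product states modifies the phase integral of [RS].

**Outline.** Section 1.1 fixes notation and Section 1.2 states the results. They are proved in Section 2. The appendix justifies the computational rules used there.

### 1.1 Notation

1. We put $L=\Lambda^{1/3}$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $P=-i\nabla$ and $U_y=U(\cdot-y)$. The ball with center $z$ and radius $r$ is $\mathcal B_r(z)$.
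2. For operators, $\|\cdot\|$, $\|\cdot\|_{\rm HS}$ and $\|\cdot\|_{\rm tr}$ are the operator, Hilbert–Schmidt and trace norms. Also $\Re X=\frac12(X+X^*)$ and $\mathrm{ad}_JX=[J,X]$.
3. Times lie in a fixed interval $[0,T]$. Constants $C,c>0$ never depend on $\Lambda$, $\rho$, $t$, the centers of balls, or the radii $R_0,R$ introduced below.
4. A quantity is $O(R^{-\infty})$, or *negligible*, if for every $n$ it is bounded by $C_nR^{-n}$ whenever $\rho\ge\rho_n$. A bound containing $\langle\cdot\rangle^{-\infty}$ holds with every negative power.

### 1.2 Main Results

The following assumptions are in force throughout.

**Condition 1.1.** The potential $U\in C_c^\infty(\mathbb R^3)$ is even and non-negative, and $U(0)>0$. The initial state is
$$
\Psi_0=(\Lambda^{-1/2}\varphi_0)^{\otimes N},\qquad \varphi_0=\phi_0^{(\rm ref)}+\epsilon_0,\qquad\|\varphi_0\|_2^2=\Lambda\ge\max(1,4\|\epsilon_0\|_2^2).
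$$
The functions $\phi_0^{(\rm ref)}$ and $\epsilon_0$ are supported in $\mathcal B_{CL}(0)$ and $\mathcal B_C(0)$, respectively. For all multi-indices $\alpha$,
$$
\|\partial^\alpha\phi_0^{(\rm ref)}\|_\infty\le C_\alpha L^{-|\alpha|},\qquad\|\partial^\alpha\epsilon_0\|_\infty\le C_\alpha .
$$

As in [DFPP], the effective dynamics is
$$
i\partial_t\varphi_t=\big(-\tfrac12\Delta+U*|\varphi_t|^2\big)\varphi_t,\qquad
i\partial_t\phi_t^{(\rm ref)}=\big(-\tfrac12\Delta+U*|\phi_t^{(\rm ref)}|^2-\|U\|_1\big)\phi_t^{(\rm ref)},
$$
and the excitation is $\epsilon_t=e^{it\|U\|_1}\varphi_t-\phi_t^{(\rm ref)}$.

**Definition 1.2.** Let $p_t$ and $p_t^{(\rm ref)}$ be the orthogonal projectors onto $\varphi_t$ and $\phi_t^{(\rm ref)}$, with complements $q_t$ and $q_t^{(\rm ref)}$. Put
$$
\gamma_t=\Lambda\operatorname{Tr}_{x_2,\dots,x_N}|\Psi_t\rangle\langle\Psi_t|,\qquad
\rho_t^{(\rm micro)}=q_t^{(\rm ref)}\gamma_tq_t^{(\rm ref)},\qquad
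\rho_t^{(\rm macro)}=|\epsilon_t\rangle\langle\epsilon_t|.
$$

Our first result controls the localized difference proposed in [DFPP].

**Theorem 1.3.** *Let $T,r,\eta>0$. There are $C$ and $\rho_0$ such that*
$$
\big\|\mathbb 1_{\mathcal B}\big(\rho_t^{(\rm micro)}-\rho_t^{(\rm macro)}\big)\mathbb 1_{\mathcal B}\big\|_{\rm tr}\le C\big(\rho^{-1/2+\eta}+\Lambda^{-1}\big)
$$
*for all $\rho\ge\rho_0$, all $\Lambda$, all $t\in[0,T]$ and all balls $\mathcal B$ of radius $r$.*

In particular, the left side tends to zero if one takes first $\limsup_{\Lambda\to\infty}$ and then $\rho\to\infty$. The theorem rests on our second result: of the $O(\rho)$ particles in a given ball, only $O(\rho^\eta)$ are bad, however large the gas is.

**Theorem 1.4.** *Let $T,r,\eta>0$ and $k\in\mathbb N$. There are $C$ and $\rho_0$ such that, for $\rho,\Lambda,t,\mathcal B$ as in Theorem 1.3,*
$$
\Big\langle\Psi_t,\Big(\sum_{i=1}^N(q_t\mathbb 1_{\mathcal B}q_t)_i\Big)^k\Psi_t\Big\rangle\le C\rho^\eta,\qquad
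\langle\Psi_t,(q_t)_1\Psi_t\rangle\le C\rho^{-1+\eta}.
$$

Our third result concerns the norm used in [DFPP, Theorem 1.4].

**Theorem 1.5.** *Let $T,\eta>0$. There are $C$ and $\rho_0$ such that, for $\rho\ge\rho_0$, $\Lambda\le\rho^2$ and $t\in[0,T]$,*
$$
\big\|\rho_t^{(\rm micro)}-\rho_t^{(\rm macro)}\big\|\le C\Big(\Lambda^{-1/2}+\frac{\Lambda^{1/2}}{\rho^{1-\eta}}\Big).
$$

For comparison, [PPS, Theorem 2.5] gives $C(\Lambda^{-1/2}+\Lambda^{1/2}\rho^{-1/2})$ for $\Lambda\le\rho^{1-\eta}$.

**Remark 1.6.**

(i) Condition 1.1 is stronger than the hypotheses of [DFPP, PPS] in two respects. We need $U(0)>0$, so that clusters of particles cost energy. We also need uniform bounds on all derivatives of the data and on the support of $\epsilon_0$. We do not need the reference state to be constant near the excitation.

(ii) The terms $\Lambda^{-1}$ and $\Lambda^{-1/2}$ are in general present already at $t=0$, because $\epsilon_0$ need not be orthogonal to $\phi_0^{(\rm ref)}$.

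(iii) One expects localization to be necessary for $\Lambda\gg\rho^2$, since a correction of order $1/\rho$ to the condensate has $L^2$ norm of order $\Lambda^{1/2}/\rho$. We do not prove a lower bound.

## 2 Proofs

The argument has four parts.

- Section 2.1 introduces the truncated dynamics and bounds its local energy.
- Section 2.2 excludes fast particles and removes the truncation.
- Section 2.3 proves the three theorems.
- Section 2.4 proves the following estimates, which we assume until then:

$$
\|\partial^\alpha\varphi_t\|_\infty+\|\partial^\alpha\phi^{(\rm ref)}_t\|_\infty\le C_\alpha,\qquad
\|\langle x/L\rangle^n\varphi_t\|_2^2\le C_n\Lambda,\qquad
\|\epsilon_t\|_1+\|\epsilon_t\|_2\le C.\tag{2.1}
$$

Sections 2.1 and 2.2 use only the first of these bounds, which is translation invariant.

### 2.1 Controlling the local number of "bad" particles

We work in the bosonic Fock space $\mathcal F$, with annihilation operators $a_x$ and with $H$ acting in each sector. Put
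$$
f_t=\rho^{1/2}\varphi_t,\qquad b_x=a_x-f_t(x).
$$
The time index is often omitted. Let $d\Gamma_a$ and $d\Gamma_b$ denote second quantization with respect to $a$ and $b$. For $X\ge0$,
$$
d\Gamma_a(X)\le2\,d\Gamma_b(X)+2\rho\langle\varphi,X\varphi\rangle,\tag{2.2}
$$
and the same holds with $a$ and $b$ exchanged.

The commuting operators $\nu_\Omega=d\Gamma_b(\mathbb 1_\Omega)$ count the bad particles in $\Omega\subset\mathbb R^3$. We tile $\mathbb R^3$ by congruent cubes $Q$, so small that $U(x-y)\ge U(0)/2$ for $x,y\in Q$. The value of a weight $m$ at the center of $Q$ is written $m_Q$.

We use two sets of computational rules, justified in the appendix.

**Wick calculus.** Let $F$ be a polynomial in $\psi\in L^2(\mathbb R^3)$ and $\bar\psi$, or equivalently in $u=\psi-f$ and $\bar u$. Its normal-ordered quantization ${:}F{:}$ replaces $\psi$ by $a$ and $u$ by $b$. We write $F\preceq G$ if $G-F=\sum_l|F_l|^2$ with holomorphic polynomials $F_l$.

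A monomial $\langle u^{\otimes i},Xu^{\otimes l}\rangle$ of degree $d=i+l\ge1$ is *local of size $m$* if restricting its variables to cubes $Q_1,\dots,Q_d$ leaves an operator of norm at most $Cm_{Q_1}\langle\operatorname{diam}\bigcup Q_j\rangle^{-\infty}$. All weights $m>0$ are assumed to satisfy $m(x)\le C\langle x-y\rangle^Cm(y)$.

- **(W1)** If $0\preceq F$ and ${:}G{:}\ge0$, then ${:}FG{:}\ge0$. If $0\preceq F\preceq G$, then $F^k\preceq G^k$.
- **(W2)** If $F$ is local of degree $d$ and size $m$, then $|\langle\zeta,{:}F{:}\zeta\rangle|\le C\sum_Qm_Q\langle\zeta,(1+\nu_Q)^{d/2}\zeta\rangle$.
- **(W3)** If $X\ge0$ is bounded, then $(d\Gamma_b(X)-k\|X\|)_+^k\le{:}\langle u,Xu\rangle^k{:}\le d\Gamma_b(X)^k$. The same holds for $a,\psi$ in place of $b,u$.

**Symbol calculus.** For a weight $m$ on phase space $\mathbb R^6\ni(x,\xi)$, let $S(m)$ be the class of symbols $\sigma$ with $|\partial^\alpha\sigma|\le C_\alpha m$ for all $\alpha$. We use the same notation for their Weyl quantizations $\mathrm{Op}(\sigma)$. The anti-Wick quantization is
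$$
\mathrm{Op}^+(\sigma)=(2\pi)^{-3}\int\sigma(Y)\,|e_Y\rangle\langle e_Y|\,dY,
$$
where $e_Y$ is the standard Gaussian wave packet at $Y\in\mathbb R^6$. It preserves inequalities.

- **(S1)** Composition maps $S(m)\times S(m')$ to $S(mm')$. Suppose $\partial_x^\alpha\partial_\xi^\beta\sigma\in S(m_{\alpha\beta})$ and $\partial_x^\beta\partial_\xi^\alpha\sigma'\in S(m'_{\alpha\beta})$ for $|\alpha|+|\beta|=n$. Then the remainder after the terms of order less than $n$ in the Moyal expansion of $\mathrm{Op}(\sigma)\mathrm{Op}(\sigma')$ lies in $S(\sum m_{\alpha\beta}m'_{\alpha\beta})$.
- **(S2)** If $X\in S(m)$, then $|\langle h',Xh\rangle|^2\le C\langle h',\mathrm{Op}^+(m)h'\rangle\langle h,\mathrm{Op}^+(m)h\rangle$. If $m=m(x)$, then $\mathrm{Op}^+(m)$ is multiplication by a function comparable to $m$, and $\|\mathbb 1_QX\mathbb 1_{Q'}\|\le Cm_Q\langle\operatorname{dist}(Q,Q')\rangle^{-\infty}$.
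- **(S3)** If $X\in S(m(x)\langle\xi\rangle^n)$ and $|\partial^\alpha h|\le C_\alpha m'(x)$ for all $\alpha$, then $|\partial^\alpha Xh|\le C_\alpha mm'$ for all $\alpha$.
- **(S4)** The Weyl symbol of $\mathrm{Op}^+(\sigma)$ is $\sigma*\pi^{-3}e^{-|\cdot|^2}$. If the second derivatives of $\sigma$ lie in $S(m)$, then $\mathrm{Op}^+(\sigma)-\mathrm{Op}(\sigma)\in S(m)$.

**Initial vectors.** Let $\mathrm{Coh}(h)$ be the normalized coherent state with eigenfunction $h$, and let $\pi_N=e^{-N}N^N/N!\ge cN^{-1/2}$. We put $\Upsilon_t=e^{-itH}\Upsilon_0$, where $\Upsilon_0$ is either $\mathrm{Coh}(f_0)$ or
$$
\frac{\rho^{1/2}}{2\sqrt{\pi_N}}\int_{|\theta|\le\rho^{-1/2}}e^{-iN\theta}\,\mathrm{Coh}(e^{i\theta}f_0)\,d\theta.\tag{2.3}
$$
With the choice (2.3), the $N$-particle component of $\Upsilon_t$ is exactly $\Psi_t$. For both choices,
$$
\langle\Upsilon_0,{:}F{:}\Upsilon_0\rangle\le C\rho^{1/2}\sup_{|\theta|\le\rho^{-1/2}}F\big|_{\psi=e^{i\theta}f_0}\qquad\text{if }F\succeq0.\tag{2.4}
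$$
Indeed, by Cauchy–Schwarz, a matrix element of ${:}F{:}$ between two of these coherent states is at most the supremum times $e^{-N(1-\cos(\theta-\theta'))}$. The double integral of this factor is at most $C(\rho N)^{-1/2}$, and the squared prefactor in (2.3) is at most $C\rho N^{1/2}$. The narrow phase window thus makes the loss in (2.4) independent of $\Lambda$.

The main technical result is the following lemma. Its proof is completed in Section 2.2.

**Lemma 2.1.** *Fix $\eta>0$. For all $z\in\mathbb R^3$ and $R_0\ge\rho^\eta$,*
$$
\big\|\mathbb 1\big(\nu_{\mathcal B_{R_0}(z)}>CR_0^3\big)\Upsilon_t\big\|=O(R_0^{-\infty}).
$$

**The truncated dynamics.** Translate $z$ to the origin. Fix a smooth non-increasing function $\vartheta$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Put
$$
\ell(x)=(R_0^2+x^2)^{1/2},\qquad\tau=\tfrac12\xi^2\,\vartheta(|\xi|/\ell),\qquad\omega=(1+\tau)^{1/2},\qquad K=\mathrm{Op}(\tau).
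$$
Then $\partial^\alpha\tau\in S(\ell^{2-|\alpha|})$. Since $\tau\ge0$ has bounded Hessian, $\nabla\tau\in S(\omega)$ and $\omega$ is Lipschitz.

Let $\widetilde H$ be $H$ with $-\frac12\Delta$ replaced by $K$, and let $\widetilde\Upsilon_t=e^{-it\widetilde H}\Upsilon_0$. For a real polynomial $F(t,u)$, the Heisenberg derivative of ${:}F{:}$ under $\widetilde H$ is ${:}\mathcal LF{:}$, where
$$
\mathcal LF=\partial_tF+2\Im\langle\partial_{\bar u}F,Ku+Au+B\rangle+\frac1\rho\Im\iint U(x-y)\psi(x)\psi(y)\,\partial_{u(x)}\partial_{u(y)}F.\tag{2.5}
$$
Here
$$
A=\rho^{-1}U*|\psi|^2,\qquad B=B_0+\varphi\;U*\big(2\Re(\bar\varphi u)+\rho^{-1/2}|u|^2\big),\qquad B_0=\rho^{1/2}(K+\tfrac12\Delta)\varphi.
$$
For every $n$ we have $K+\frac12\Delta\in S(R_0^{-n}\langle\xi\rangle^{n+2})$. By (S3) and $R_0\ge\rho^\eta$, the function $B_0$ and all its derivatives are uniformly bounded.

**The local energy.** For $R\ge R_0$ put
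$$
w=\langle x/R\rangle^{-4},\qquad K_w=\mathrm{Op}^+(w\omega^2),\qquad U_w(x,y)=\tfrac12\big(w(x)+w(y)\big)U(x-y).
$$
We also write $U_w$ for the integral operator with this kernel. We have $\partial^\alpha w\in S(w\ell^{-|\alpha|})$ and, by (S2) and (S4),
$$
w^{1/2}\ell^2\le R^2,\qquad cw\le K_w\le CR^2,\qquad K_w-\mathrm{Op}(w\tau)\in S(w).\tag{2.6}
$$
Rule (S1) gives
$$
\begin{gathered}
{}[K,K_w]\in S(w\omega^2),\qquad[K_w,U_y]\in S\big(w\ell\langle x-y\rangle^{-\infty}\big),\\
Z_y:=i[K_w,U_y]-i[K,U_w(\cdot,y)]\in S\big(w\langle x-y\rangle^{-\infty}\big).
\end{gathered}\tag{2.7}
$$
For the first claim, the Poisson bracket of $\tau$ and $w\tau$ is $\tau\nabla_\xi\tau\cdot\nabla w$. For the last, the leading symbol is
$$
\tfrac12\nabla_\xi\tau\cdot\big((w(x)-w(y))\nabla U_y-U_y\nabla w\big).
$$
In both cases the variation of $w$ supplies a factor $\ell^{-1}$, which cancels the velocity $\nabla_\xi\tau=O(\ell)$.

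With $v=\psi\otimes\psi-f\otimes f$, define
$$
\mathcal E=R^3+\langle u,K_wu\rangle+\frac1{2\rho}\iint U_w|v|^2,
$$
$$
\mathcal K=R^3+d\Gamma_b(K_w),\qquad\mathcal V=R^3+\sum_Qw_Q\big(\nu_Q+\nu_Q^2/\rho\big).
$$
The local density is measured by
$$
\mu:=1+\rho^{-1}\sup_Qw_Q^{1/2}\nu_Q\le1+(\mathcal V/\rho)^{1/2}.\tag{2.8}
$$

**Lemma 2.2.** *There is a constant $C$ such that, for $R\ge R_0$ and all integers $1\le k\le R^{1/4}$,*
$$
\mathcal K^k+\mathcal V^k\le C^k\,{:}\mathcal E^k{:}\,,\qquad
\langle\widetilde\Upsilon_t,{:}\mathcal E^k{:}\widetilde\Upsilon_t\rangle\le\rho^{1/2}(CR^3)^k.
$$

*Proof.* **Step 1: coercivity.** Since $u\otimes u=v-f\otimes u-u\otimes f$, the choice of the cubes gives
$$
\sum_Qw_Q\big(\|\mathbb 1_Qu\|_2^2+\rho^{-1}\|\mathbb 1_Qu\|_2^4\big)\preceq C\mathcal E.\tag{2.9}
$$
Rules (W1) and (W3) now bound $\mathcal K^k$ and $(\sum w_Q\nu_Q)^k$ by $C^k{:}\mathcal E^k{:}$.

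The operator ${:}(\sum w_Q\|\mathbb 1_Qu\|_2^4)^k{:}$ is the weighted number of sequences of $k$ disjoint ordered pairs of bad particles, each pair lying in one cube. Removing $2k$ particles changes $(\sum w_Q\nu_Q^2)^{1/2}$ by at most $2k$. Moreover $\nu(\nu-1)\ge(\nu-1)_+^2$ and $\sum w_Q\le CR^3$. Choosing the pairs one after another shows that this operator is at least
$$
\Big(\big(\textstyle\sum w_Q\nu_Q^2\big)^{1/2}-CR^{3/2}\Big)_+^{2k}.
$$
Together with (2.9) and (W1), this proves the first claim.

For the next two steps, call a monomial of degree $d$ *of type $m$* if it is local of size $wm\min(1,\rho^{1-d/2})$. By (W2) and (2.8), its quantization is bounded as a form by
$$
C\mathcal V\sup_Qm_Q(1+\nu_Q/\rho)^{2d'}\le C\sup\big(mw^{-d'}\big)\,\mathcal V^{1+d'},\qquad d'=\tfrac14(d-4)_+.\tag{2.10}
$$

**Step 2: the derivative of $\mathcal E$.** We have $\partial_{\bar u}\mathcal E=K_wu+Y$, where
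$$
Y=A_wu+B_w,\qquad A_w=\rho^{-1}U_w|\psi|^2,\qquad B_w=\varphi\,U_w\big(\bar\varphi u+\rho^{-1/2}|u|^2\big).
$$
Insert this into (2.5). The term $2\Im\langle K_wu,Ku\rangle=\langle u,i[K,K_w]u\rangle$ has quantization at most $C\mathcal K$, by (2.7) and (S2). All other terms are sums of monomials of type $1$ and degree at most four:

- $2\Im\big(\langle K_wu,Au\rangle+\langle A_wu,Ku\rangle\big)=-\rho^{-1}\int|\psi(y)|^2\langle u,Z_yu\rangle\,dy$, and (2.7) applies.
- In $\langle K_wu,B\rangle$ and $\langle B_w,Ku\rangle$, we move the kinetic operator onto the smooth functions $B_0$, $\varphi U_y$ and $\varphi U_w(\cdot,y)$ and use (S3).
- In $\langle Y,Au+B\rangle$, the term $\langle A_wu,Au\rangle$ is real. The only other terms of degree above four add up to $\rho^{-3/2}\int(U_w|u|^2)(U*|u|^2)(\bar u\varphi+\bar\varphi u)$, which is also real. Neither contributes.
- The first and last terms of (2.5) are $\rho^{-1}\Re\iint U_w\bar v\,(\dot f\otimes u+u\otimes\dot f)$ and $\rho^{-2}\Im\iint UU_w\bar v\,\psi\otimes\psi$. Both have the stated form.

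By (2.10) and Step 1,
$$
{:}\mathcal L\mathcal E{:}\le C(\mathcal K+\mathcal V)\le C\,{:}\mathcal E{:}\,.\tag{2.11}
$$

**Step 3: the cross term.** Formula (2.5) gives the exact identity
$$
\mathcal L\mathcal E^k=k\mathcal E^{k-1}\mathcal L\mathcal E+k(k-1)\mathcal E^{k-2}\Gamma,\qquad
\Gamma=\rho^{-1}\Im\big\langle(K_wu+Y)^{\otimes2},U\psi^{\otimes2}\big\rangle,
$$
where $U$ acts as multiplication by $U(x-y)$. We claim that
$$
{:}\Gamma{:}\le CR^{-1/4}(\mathcal K^2+\mathcal V^2)\le CR^{-1/4}\,{:}\mathcal E^2{:}\,.\tag{2.12}
$$
Expand $\psi=\rho^{1/2}\varphi+u$. Every monomial of degree $d$ in $\Gamma$ carries the factor $\rho^{1-d/2}$. We apply (2.10) and (2.6) to three groups of terms.

*No factor $K_wu$.* The term of degree eight is real and drops out. The others have type $w$ and $d\le7$. They are bounded by $C\mathcal V^{7/4}$.

*One factor $K_wu$.* The terms with $d\le5$ have type $w\ell^2$ and are bounded by $CR^2\mathcal V^{5/4}$. The term of degree six is
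$$
2\rho^{-2}\int|u(y)|^2\,(U_w|u|^2)(y)\;\Im\langle K_wu,U_yu\rangle\,dy.
$$
It contains the commutator $[K_w,U_y]$, so it has type $w\ell$ and is bounded by $CR\mathcal V^{3/2}$.

*Two factors $K_wu$.* If $d\le3$, at least one $K_w$ can be moved onto a smooth function. These terms have type $w\ell^2$ and are bounded by $CR^2\mathcal V$.

Since $\mathcal V\ge R^3$, each bound so far is at most $CR^{-1/4}\mathcal V^2$. There remains the quartic term with two factors $K_wu$. By symmetry in the two variables it equals
$$
\frac1{2i\rho}\big\langle u^{\otimes2},[K_w\otimes K_w,U]u^{\otimes2}\big\rangle=\frac1\rho\Im\int\overline{K_wu(x)}\;\langle u,[K_w,U_x]u\rangle\,u(x)\,dx.
$$
By Cauchy–Schwarz, the expectation of its quantization in a vector $\zeta$ is at most
$$
\langle\zeta,d\Gamma_b(K_w^2)\zeta\rangle^{1/2}\Big(\rho^{-2}\int\big\|d\Gamma_b([K_w,U_x])\,b_x\zeta\big\|^2dx\Big)^{1/2}.
$$
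In the first factor, $d\Gamma_b(K_w^2)\le CR^2\mathcal K\le CR^{-1}\mathcal K^2$. In the second, decompose the commutator into blocks between cubes and use (2.7) and (S2). The bracket is then bounded by the expectation of
$$
C\rho^{-2}\sum_Qw_Q^2\ell_Q^2\nu_Q^3\le CR^2\mathcal V^{3/2}\le CR^{1/2}\mathcal V^2.
$$
This proves (2.12).

**Step 4: Grönwall's lemma.** By (W1), inequalities (2.11) and (2.12) may be multiplied by powers of $\mathcal E$ inside the normal ordering. Hence
$$
{:}\mathcal L\mathcal E^k{:}\le Ck(1+kR^{-1/4})\,{:}\mathcal E^k{:}\le 2Ck\,{:}\mathcal E^k{:}\,.
$$
At $t=0$ and $\psi=e^{i\theta}f_0$ we have $\mathcal E\le CR^3(1+\rho\theta^2)$. The second claim follows from (2.4). ∎

Taking $k=\lfloor R^{1/4}\rfloor$ and using Markov's inequality, we find a constant $C_*$ such that
$$
\big\|\mathcal A^n\,\mathbb 1(\mathcal A>C_*R^3)\,\widetilde\Upsilon_t\big\|=O(R^{-\infty})\qquad\text{for }\mathcal A\in\{\mathcal K,\mathcal V\}\text{ and all }n\ge0.\tag{2.13}
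$$

### 2.2 Controlling the number of fast particles

We tag one particle by considering
$$
\Xi_t(x)=w(x)^{1/2}a_x\widetilde\Upsilon_t\in L^2(\mathbb R^3;\mathcal F).
$$
One-particle operators outside $d\Gamma$ now act on the tagged variable $x$.

**Lemma 2.3.** *Let $R\ge R_0$, and let $D\in S(1)$ have Weyl symbol supported in one of the sets*
$$
\Omega_1=\{R/4\le\ell\le2R,\ |\xi|\ge R/4\},\qquad\Omega_2=\{\ell\le2R,\ |\xi|\ge R^2\}.
$$
*Then $\|D\Xi_t\|=O(R^{-\infty})$.*

The energy bound allows forces of order $\rho^{-1/2}R^{3/2}$. For large $R$ this exceeds the momentum $R$ in $\Omega_1$, so a direct estimate fails. We instead follow the kinetic plus potential energy of the tagged particle. This changes only through the motion of the other particles, and a Morawetz term compensates for the work they do.

*Proof.* We have $i\partial_t\Xi=(\mathbb H+Z)\Xi$, where
$$
\mathbb H=K+\Phi(x)+\widetilde H,\qquad\Phi(x)=\rho^{-1}d\Gamma_a(U_x),\qquad Z=[w^{1/2},K]w^{-1/2}\in S(1).
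$$
Write $\mathbf DX=\partial_tX+i[\mathbb H,X]$ and $\delta=\rho^{-1/2}+R^{-1/2}$. Since $R\ge\rho^\eta$, the number $\delta$ tends to zero as $\rho\to\infty$, uniformly in $R$.

**Step 1: regular vectors.** Call a family of vectors $\zeta$ *regular* if $\|\zeta\|\le R^C$ and (2.13) holds for $\zeta$ with some constant $C_*$.

Let $X$ be a polynomial of degree at most two in $b,b^*$, with coefficients acting on $x$. Suppose that $\|\mathcal A^{-1/2}X\mathcal A^{-1/2}\|\le R^C$ for both $\mathcal A=\mathcal K$ and $\mathcal A=\mathcal V$. Then $X$ preserves regularity. Indeed, creating or removing a bad particle shifts the spectral value of $\mathcal K$ by at most $CR^2$, and that of $\mathcal V$ by at most $C\mathcal V^{1/2}$. So $X$ couples only neighboring dyadic spectral subspaces of $\mathcal A$, with norm at most $CR^C2^l$ where $\mathcal A\sim2^l$. The same reasoning shows that $\Xi=w^{1/2}(b_x+f(x))\widetilde\Upsilon$ is regular.

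Write $X\lesssim\alpha$ if
$$
|\langle\zeta',X\zeta\rangle|\le C\alpha\|\zeta'\|\|\zeta\|+O(R^{-\infty})
$$
for all regular $\zeta,\zeta'$. If $X$ also preserves regularity, the choice $\zeta'=X\zeta$ gives $\|X\zeta\|\le C\alpha\|\zeta\|+O(R^{-\infty})$. The constant $C$ may depend on $C_*$, which will be enlarged only a bounded number of times.

By definition $\mathcal K,\mathcal V\lesssim R^3$, and (2.8) gives $\mu\lesssim\delta R^{3/2}$. For operators $X_y$ acting on $x$ we have the implication
$$
X_y\in S\big(\alpha\,w(y)\langle x-y\rangle^{-\infty}\big)\quad\Longrightarrow\quad\rho^{-1}\int X_y\,a_y^*a_y\,dy\lesssim\alpha\,\delta R^{3/2}.\tag{2.14}
$$
Indeed, by (S2) and (2.2) this operator is bounded as a form by
$$
C\alpha\Big(1+\rho^{-1}\sum_Qw_Q\langle\operatorname{dist}(x,Q)\rangle^{-4}\nu_Q\Big)\le C\alpha\mu.
$$
This is also at most $C\alpha\mathcal A$ for both choices of $\mathcal A$, so the operator preserves regularity.

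**Step 2: an observable detecting fast particles.** Choose $c_0$ with $|\nabla_\xi\tau|\le c_0\ell$, and put $\kappa=\frac13e^{-3-c_0T}$. Take a real $s\in C_c^\infty((\kappa^2/2,2\kappa^2))$ with $\int s^2=1$, and let $\beta(E)=\int_0^Es^2$. We set $J=\mathrm{Op}(j)$, where
$$
\begin{aligned}
j&=\chi_t(x)^2\,\beta(\xi^2/2R^2),\quad\chi_t=\vartheta\big(\langle\log(\ell/R)\rangle-1-c_0(T-t)\big)&&\text{for }\Omega_1,\\
j&=\vartheta(\ell/4R)\,\beta(\xi^2/2R^4)&&\text{for }\Omega_2.
\end{aligned}
$$
In each case $j=1$ near the given set, $\partial^\alpha j=O(R^{-|\alpha|})$, and $j$ is supported in $\{\ell\le CR,\ |\xi|\ge\kappa R\}$.

In the first case $\ell\ge3\kappa R$ on the support of $\chi_t$. Hence $\tau=\xi^2/2$ near the support of $\nabla_\xi j$, and
$$
\partial_tj+\nabla_\xi\tau\cdot\nabla_xj-\nabla_x\tau\cdot\nabla_\xi j=2\beta\chi\,(\partial_t\chi+\nabla_\xi\tau\cdot\nabla\chi)\le0.
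$$
In the second case the left side vanishes, because $\tau=0$ on the support of $j$. In both cases its derivatives of order $\alpha$ are $O(R^{-|\alpha|})$. By (S1) and (S4),
$$
J_0:=\partial_tJ+i[K,J]\in S(1),\qquad J_0\le CR^{-2}.\tag{2.15}
$$
Now $\mathbf DJ=J_0+i[\Phi,J]$. Each commutator with $J$ gains a factor $R^{-1}w$ in the symbol class. Thus (2.14) gives
$$
\mathrm{ad}_J^l(\mathbf DJ)\lesssim R^{1/2-l},\qquad\|\mathrm{ad}_J^lZ\|\le C_lR^{-l}\qquad(l\ge0).\tag{2.16}
$$

**Step 3: a correction to $J$.** We construct a symmetric operator $M\lesssim R^{-1/2}$ that preserves regularity, such that $V=\mathbf D(J+M)$ satisfies
$$
-CR^{1/2}\|\zeta\|^2\le\langle\zeta,V\zeta\rangle\le C\delta\|\zeta\|^2\tag{2.17}
$$
for regular $\zeta$, up to negligible errors.

For $\Omega_2$ we take $M=0$. There $\nabla_\xi j\in S(R^{-2}w)$, so (2.14) gives $[\Phi,J]\lesssim\delta$, and (2.17) follows from (2.15).

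For $\Omega_1$ put
$$
\sigma=\chi_t(x)s(\xi^2/2R^2),\qquad\Sigma=s(P^2/2R^2)\chi_t.
$$
Let $\mathcal T$ be the class of symbols whose derivatives of order $\alpha$ lie in $S(R^{-|\alpha|}\langle(x,\xi)/R\rangle^{-\infty})$. By (S1), the operators
$$
\Sigma,\qquad R^2(\Sigma-\mathrm{Op}(\sigma)),\qquad\Sigma':=\partial_t\Sigma+i[\tfrac12P^2,\Sigma]+i\Sigma(\tfrac12P^2-K)
$$
belong to $\mathcal T$. For the last summand of $\Sigma'$ we used that $\frac12\xi^2-\tau$ vanishes near the support of $\sigma$. Put $\Sigma''=\Sigma'+i[\Phi,\Sigma]$. By (2.14),
$$
\Phi\Sigma,\ (\nabla\Phi)\Sigma\lesssim\delta R^{3/2},\qquad\Sigma'',\ R^{-1}P\Sigma''\lesssim\delta R^{1/2},\tag{2.18}
$$
and these operators preserve regularity.

Since $\nabla_\xi j=R^{-2}\sigma^2\xi$, the leading symbols of $i[U_y,J]$ and $R^{-2}\Sigma^*i[\frac12P^2,U_y]\Sigma$ cancel. Their sum lies in $S(R^{-2}w\langle x-y\rangle^{-\infty})$. Therefore
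$$
i[\Phi,J]+R^{-2}\Sigma^*\,i[\tfrac12P^2,\Phi]\,\Sigma\lesssim\delta.\tag{2.19}
$$

Next we define the Morawetz term. On the phase space $(y,\xi)$ of the untagged particles let
$$
g=w\min(\omega,R^{-1/2}\omega^2),\qquad\text{so that}\qquad w\omega\le g+R^{1/2}w,\quad|\nabla_\xi g|\le Cw.
$$
Put
$$
G(x)=\mathrm{Op}^+\Big(g\,\frac{x-y}{\langle x-y\rangle}\Big),\qquad\mathcal G(x)=\rho^{-1}d\Gamma_b(G(x)),\qquad\mathcal P(x)=\rho^{-1}d\Gamma_b\big(\mathrm{Op}^+(g\langle x-y\rangle^{-3})\big).
$$
Each component satisfies $\pm\mathcal G_i\le\rho^{-1}R^{-1/2}\mathcal K$, so $\mathcal G\lesssim\delta R^{5/2}$.

We also need that $\mathcal G$ preserves regularity. For $\mathcal K$ this is Step 1. For $\mathcal V$, the operator $\mathcal G$ still couples only neighboring dyadic subspaces. Moreover $G\in S(w\ell)$, and Cauchy–Schwarz gives
$$
\sum_Qw_Q\ell_Q\nu_Q\le\Big(\sum_Qw_Q^{1/2}\ell_Q^2\cdot w_Q^{1/2}\nu_Q\Big)^{1/2}\Big(\sum_Qw_Q\nu_Q\Big)^{1/2},
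$$
which involves a weight decaying more slowly than $w$. To avoid this loss, **from now on we replace $g$ by $wg$** in the definitions of $G$, $\mathcal G$ and $\mathcal P$. Thus
$$
g=w^2\min(\omega,R^{-1/2}\omega^2),\qquad w^2\omega\le g+R^{1/2}w,\qquad|\nabla_\xi g|\le Cw,\qquad g\le CRw.\tag{2.20}
$$
The bound $\pm\mathcal G_i\le\rho^{-1}R^{-1/2}\mathcal K$ persists, and now also $\pm\mathcal G_i\le CR\mathcal V$. By Step 1, $\mathcal G$ preserves regularity.

With a constant $C_0$ fixed below, define
$$
M=R^{-2}\Sigma^*W\Sigma,\qquad W=\Phi-C_0R^{-2}\,\Re(P\cdot\mathcal G).
$$
By (2.18), $M$ preserves regularity and $M\lesssim\delta R^{-1/2}$. Let $\mathbf D_0$ be $\mathbf D$ with the kinetic operator $K$ of the tagged particle replaced by $\frac12P^2$. Then
$$
\mathbf DM=R^{-2}\Sigma^*(\mathbf D_0W)\Sigma+2R^{-2}\Re(\Sigma^*W\Sigma''),\tag{2.21}
$$
and the last term is $\lesssim\delta^2$ by (2.18). Furthermore,
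$$
\mathbf D_0\Phi=i[\tfrac12P^2,\Phi]+\mathcal I,\qquad\mathcal I(x)=\rho^{-1}d\Gamma_a(i[K,U_x]),
$$
$$
\mathbf D_0\Re(P\cdot\mathcal G)=\mathcal M+\Re\big(P\cdot\dot{\mathcal G}+P\cdot i[\Phi,\mathcal G]-\nabla\Phi\cdot\mathcal G\big),\tag{2.22}
$$
where $\mathcal M=i[\frac12P^2,\Re(P\cdot\mathcal G)]$ and $\dot{\mathcal G}=\partial_t\mathcal G+i[\widetilde H,\mathcal G]$.

Placed between $\Sigma^*$ and $\Sigma$, each of the last three terms of (2.22) is $\lesssim\delta R^4$:

- By (2.5), the Wick symbol of $\dot{\mathcal G}$ is $2\rho^{-1}\Im\langle u,G(Ku+Au+B)\rangle$. By (S4), $G\in S(w\omega)$ and its $\xi$-gradient lies in $S(w)$, uniformly in $x$. Hence $[K,G]\in S(w\omega^2)$ and $[U_{y'},G]\in S(w\langle y-y'\rangle^{-\infty})$. Using (S3) for $B$, we see that the terms containing $A$ or $B$ have type $1$ and degree at most four. So $\pm\dot{\mathcal G}_i\le C\rho^{-1}(\mathcal K+\mathcal V)\lesssim\delta R^3$. Finally $\|P\Sigma\|\le CR$.
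- The Wick symbol of $i[\Phi,\mathcal G]$ is $2\rho^{-2}\Im\langle u,GU_x\psi\rangle$, with $GU_x\in S(Rw\langle x-y\rangle^{-\infty})$. By (W2), this operator is bounded as a form by $CR\mu\lesssim\delta R^{5/2}$.
- For $\nabla\Phi\cdot\mathcal G$, combine (2.18) with $\mathcal G\lesssim\delta R^{5/2}$.

Combining this with (2.19) and (2.21), we obtain
$$
V-J_0-R^{-2}\Sigma^*\big(\mathcal I-C_0R^{-2}\mathcal M\big)\Sigma\lesssim\delta.\tag{2.23}
$$

It remains to compare $\mathcal I$ with $\mathcal M$. The Morawetz identity reads
$$
\mathcal M=\sum_{i,l}P_i(\partial_i\mathcal G_l)P_l-\tfrac14\Delta\operatorname{div}\mathcal G.
$$
The Hessian of $\langle x\rangle$ lies between $\langle x\rangle^{-3}$ and $1$, and $-\Delta^2\langle x\rangle=15\langle x\rangle^{-7}$. Since $\mathrm{Op}^+$ preserves positivity,
$$
\sum_iP_i\mathcal PP_i\le\mathcal M\le CR^{-1/2}\mathcal K\,(1+P^2).\tag{2.24}
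$$

On the other hand, $[K,U_x]\in S(\omega\langle x-y\rangle^{-12})$. Apply (S2) and (2.2). Then use (2.20) and $w(y)^{-2}\le Cw(x)^{-2}\langle x-y\rangle^8$. This gives
$$
\pm\mathcal I(x)\le Cw(x)^{-2}\big(\mathcal P(x)+R^{1/2}\mu\big).\tag{2.25}
$$
The operator $w^{-1}\Sigma$ is bounded, and its restriction to $|x|\ge CR$ has negligible norm when $C$ is large. So between $\Sigma^*$ and $\Sigma$ the factor $w(x)^{-2}$ can be replaced by a constant.

Every $h$ in the range of $\Sigma$ has Fourier support in $\kappa R\le|\xi|\le2\kappa R$. Thus $h=R^{-1}\sum_iR^3k_i(R\,\cdot)*P_ih$ with fixed Schwartz functions $k_i$. Uniformly in $y$ it follows that
$$
\|\langle x-y\rangle^{-3/2}h\|^2\le CR^{-2}\sum_i\|\langle x-y\rangle^{-3/2}P_ih\|^2.
$$
Apply this to $h=\Sigma\,b(e_Y)\zeta$ with $Y=(y,\xi)$, and integrate against $g(Y)\,dY$. With (2.24) we get $\Sigma^*\mathcal P\Sigma\le CR^{-2}\Sigma^*\mathcal M\Sigma$. By (2.25) we can therefore fix $C_0$ so that, for regular $\zeta$,
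$$
|\langle\Sigma\zeta,\mathcal I\Sigma\zeta\rangle|\le C_0R^{-2}\langle\Sigma\zeta,\mathcal M\Sigma\zeta\rangle+C\delta R^2\|\zeta\|^2+O(R^{-\infty}).
$$
With (2.15) and (2.23), this proves the upper bound in (2.17). The lower bound follows because $R^{-4}\Sigma^*\mathcal M\Sigma\lesssim R^{1/2}$ by (2.24).

**Step 4: an exponential weight.** Fix $n\in\mathbb N$ and put $\lambda=n\log R$. The operators $e^{\lambda'J}$ with $|\lambda'|\le\lambda$ have norm at most $R^{Cn}$ and preserve regularity. The vector $\Theta=e^{\lambda J}\Xi$ solves
$$
i\partial_t\Theta=\Big(\mathbb H+i\int_0^\lambda e^{\lambda'J}(\mathbf DJ)e^{-\lambda'J}d\lambda'+e^{\lambda J}Ze^{-\lambda J}\Big)\Theta=:(\mathbb H+i\lambda\,\mathbf DJ+Z')\Theta.
$$
Expand both conjugations by Taylor's formula to a fixed order, chosen so that the gain $R^{-l}$ in (2.16) outweighs the exponentials in the remainder. This shows that $Z'\lesssim1$.

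Set
$$
I(t)=\langle\Theta,(1+2\lambda M+2\lambda^2M^2)\Theta\rangle\ge\tfrac12\|\Theta\|^2.
$$
The contribution of $Z'$ to $\dot I$ is at most $C\|\Theta\|^2$ plus a negligible term. The rest of $\dot I$ is exactly the expectation in $\Theta$ of
$$
2\lambda(1+\lambda M)V(1+\lambda M)-2\lambda^3MVM+4\lambda^3\Re(M^2\,\mathbf DJ).
$$
The vectors $\Theta$, $M\Theta$ and $M^2\Theta$ are regular. Using (2.16), (2.17) and $M\lesssim R^{-1/2}$, we find
$$
\dot I\le C\big(1+\lambda\delta+\lambda^3R^{-1/2}\big)I+O(R^{-\infty}).
$$

Since $j\in S(R^{-l}\langle\xi\rangle^l)$ for every $l$, rule (S3) shows that $\|Jw^{1/2}\varphi_0\|_2$ is negligible. Hence so is $\|(e^{\lambda J}-1)w^{1/2}\varphi_0\|_2$. By (2.4), $I(0)\le C\rho^{3/2}R^3$.

Take $\rho$ so large that $C\delta T\le1$. Grönwall's lemma gives $\|\Theta_t\|^2\le Ce^\lambda\rho^{3/2}R^3$. Finally, $j=1$ near the support of the symbol of $D$, so $\|D(1-J)\|$ is negligible by (S1). Thus $De^{-\lambda J}=e^{-\lambda}D+O(R^{-\infty})$, and
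$$
\|D\Xi_t\|\le CR^{-n/2}\rho^{3/4}R^{3/2}+O(R^{-\infty}).
$$
As $\rho\le R^{1/\eta}$ and $n$ is arbitrary, the lemma follows. ∎

**Corollary 2.4.** $\|\Upsilon_t-\widetilde\Upsilon_t\|=O(R_0^{-\infty})$.

*Proof.* The symbol $\frac12\xi^2-\tau$ is supported in $|\xi|\ge\ell$. Decompose it smoothly into pieces supported where
$$
R/2\le(\ell^6+\xi^2)^{1/6}\le2R,\qquad R=2^lR_0,\quad l\ge0.
$$
Split each piece once more into a part with $\ell\ge R/4$ and a part with $\ell\le R/3$. These parts lie in $S(R^6)$ and are supported in $\Omega_1$ and $\Omega_2$, respectively.

Write the quantization of such a part as $w^{1/2}Dw^{1/2}$. Since $w^{-1/2}$ is a polynomial, $D\in S(R^6)$ has the same support property. On each sector of Fock space,
$$
\sum_i\frac{w(x_i)}{1+\sum_{l\ne i}w(x_l)}\le1,
$$
because $w\le1$. With $\mathcal N_w=1+d\Gamma_a(w)$, duality and Cauchy–Schwarz therefore give
$$
\|d\Gamma_a(w^{1/2}Dw^{1/2})\widetilde\Upsilon_t\|^2\le\|\mathcal N_w^{1/2}D\Xi_t\|^2\le\|D\Xi_t\|\,\|D\|\,\|\mathcal N_w\Xi_t\|.
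$$
The last factor is at most $R^C$, by $\langle\psi,w\psi\rangle\preceq C\rho\,\mathcal E$, (W1), (W3) and Lemma 2.2. So the right side is $O(R^{-\infty})$ by Lemma 2.3.

Now apply Duhamel's formula, tested against Schwartz vectors with finitely many particles, on which the dyadic decomposition converges. Summing over $R$ proves the claim. ∎

*Proof of Lemma 2.1.* For $R=R_0$, the operator $\nu_{\mathcal B_{R_0}(z)}$ commutes with $\mathcal V$ and is at most $C\mathcal V$. Combine (2.13) with Corollary 2.4. ∎

### 2.3 Proofs of Theorem 1.3, Theorem 1.4, and Theorem 1.5

As $\eta$ is arbitrary, it suffices to prove each estimate with a fixed multiple of $\eta$ in the exponent.

*Proof of Theorem 1.4.* Take $\Upsilon_0$ as in (2.3), so that $\|\Upsilon_t\|^2\le C\rho^{1/2}$. Apply Lemma 2.1 with $R_0=2^l\rho^\eta$ for all $l\ge0$ and sum the tails. This gives
$$
\sup_Q\langle\Upsilon_t,\nu_Q^n\Upsilon_t\rangle\le C_n\rho^{1/2+3\eta n}.
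$$
By (2.1) and Cauchy–Schwarz, $p_t\le C\langle x/L\rangle^{-4}$ and $p_t\mathbb 1_{\mathcal B}p_t\le C\Lambda^{-1}p_t$. Hence
$$
X:=q_t\mathbb 1_{\mathcal B}q_t\le Cm,\qquad m=\mathbb 1_{\mathcal B}+\Lambda^{-1}\langle x/L\rangle^{-4},\qquad\sum_Q\sup_Qm\le C.
$$
Rules (W1) and (W3) and Minkowski's inequality yield
$$
\langle\Upsilon_t,d\Gamma_b(X)^n\Upsilon_t\rangle\le C_n\rho^{1/2+3\eta n}.
$$
Since $Xf_t=0$, we have $d\Gamma_b(X)=d\Gamma_a(X)$. This operator is non-negative and conserves the particle number, so the same bound holds in the component $\Psi_t$. Jensen's inequality with $n\ge\max(k,k/\eta)$ proves the first estimate.

For the second, use the truncated dynamics with $z=0$ and $R_0=L\rho^\eta$. Since $[K,\ell^{2n}]\in S(\ell^{2n})$, Grönwall's lemma, (2.1) and (2.4) give
$$
\langle\widetilde\Upsilon_t,d\Gamma_a(\ell^{2n})\widetilde\Upsilon_t\rangle\le C_n\rho^{1/2}NR_0^{2n}.
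$$
Let $\Omega=\{|x|\ge L\rho^{2\eta}\}$. By (2.1) and (2.2), the expectation of $\nu_\Omega$ in $\widetilde\Upsilon_t$ is $\Lambda\,O(\rho^{-\infty})$. We use Markov's inequality and Corollary 2.4 on $\Omega$, and Lemma 2.1 on its complement. With $\mathcal N_b=d\Gamma_b(1)$, the result is
$$
\|\mathbb 1(\nu_\Omega\ge\Lambda\rho^{-2})\Upsilon_t\|+\|\mathbb 1(\mathcal N_b>\Lambda\rho^{7\eta})\Upsilon_t\|=O(\rho^{-\infty}).\tag{2.26}
$$
This holds for both choices of $\Upsilon_0$.

The operator $d\Gamma_a(q_t)=d\Gamma_b(q_t)$ commutes with $\mathcal N_b$ and is bounded by it. It therefore obeys the same tail bound, which passes to $\Psi_t$. Thus
$$
\langle\Psi_t,d\Gamma_a(q_t)\Psi_t\rangle\le\Lambda\rho^{7\eta}+N\,O(\rho^{-\infty}).
$$
Division by $N$ completes the proof. ∎

*Proof of Theorem 1.3.* Let $X$ be $\mathbb 1_{\mathcal B}q_t^{(\rm ref)}$ or $q_t^{(\rm ref)}$. Put $X_1=Xp_t\gamma_t^{1/2}$ and $X_2=Xq_t\gamma_t^{1/2}$. Then
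$$
X\gamma_tX^*=(X_1+X_2)(X_1+X_2)^*,\qquad X_1X_1^*=\big(1-\langle\Psi_t,(q_t)_1\Psi_t\rangle\big)\,|X\epsilon_t\rangle\langle X\epsilon_t|.
$$
By (2.1) and Theorem 1.4,
$$
\big\|X\gamma_tX^*-|X\epsilon_t\rangle\langle X\epsilon_t|\big\|\le C\big(\rho^{-1+\eta}+\|X_2\|+\|X_2\|^2\big).\tag{2.27}
$$
The same inequality holds with the trace norm on the left and Hilbert–Schmidt norms on the right.

Since $\|\phi_t^{(\rm ref)}\|_2^2\ge\Lambda/4$, the bounds (2.1) also give
$$
\|\mathbb 1_{\mathcal B}p_t^{(\rm ref)}\|^2\le C\Lambda^{-1},\qquad\|\mathbb 1_{\mathcal B}p_t^{(\rm ref)}\epsilon_t\|_2\le C\Lambda^{-1},\qquad\|p_t^{(\rm ref)}\epsilon_t\|_2\le C\Lambda^{-1/2}.\tag{2.28}
$$
For $X=\mathbb 1_{\mathcal B}q_t^{(\rm ref)}$ we thus have $X^*X\le2\,\mathbb 1_{\mathcal B}+C\Lambda^{-1}$. By Theorem 1.4,
$$
\|X_2\|_{\rm HS}^2=\rho^{-1}\langle\Psi_t,d\Gamma_a(q_tX^*Xq_t)\Psi_t\rangle\le C\rho^{-1+\eta}.
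$$
Insert this into (2.27), and use (2.28) to replace $X\epsilon_t$ by $\mathbb 1_{\mathcal B}\epsilon_t$. ∎

*Proof of Theorem 1.5.* Now take $\Upsilon_0=\mathrm{Coh}(f_0)$ and $\Lambda\le\rho^2$. Let $\Pi'$ project onto the subspace where $\mathcal N_b\le\Lambda\rho^{7\eta}$ and $\nu_Q\le\rho^{7\eta}$ for all $Q$. Define $\Pi$ in the same way with both thresholds doubled.

By (2.26), $\nu_\Omega$ vanishes up to a negligible part of $\Upsilon_s$. Only $O(\rho^{2+6\eta})$ cubes meet the complement of $\Omega$. Lemma 2.1 and a union bound therefore give $\|(1-\Pi')\Upsilon_s\|=O(\rho^{-\infty})$ for all $s\in[0,T]$.

Fix $t$ and a unit vector $h\in H^2$. For the true dynamics, (2.5) holds with $K=-\frac12\Delta$ and $B_0=0$. Choose $h_s$, with $h_t=h$, so that the terms linear in $u$ cancel in $\mathcal L(2\Re\langle h_s,u\rangle)$. The equation for $h_s$ is the free Schrödinger equation with a uniformly bounded real-linear perturbation, so $\|h_s\|_2\le C$.

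The Heisenberg derivative of $\mathsf F_s=b(h_s)+b^*(h_s)$ is then the operator $\mathcal R$ with Wick symbol
$$
2\Im\Big\langle h_s,\ \rho^{-1/2}\big[(U*|u|^2)\varphi+(U*2\Re(\bar\varphi u))u\big]+\rho^{-1}(U*|u|^2)u\Big\rangle.
$$
Put $\alpha=\rho^{11\eta}(1+\Lambda/\rho)^{1/2}$. We claim that
$$
\|\mathrm{ad}_{\mathsf F}^l(\mathcal R)\,\Pi\|\le C\alpha^{l+1},\qquad0\le l\le3.\tag{2.29}
$$

The quadratic part of $\mathcal R$ is a sum over pairs of cubes $Q,Q'$ at bounded distance, with kernels of norm at most $C\rho^{-1/2}\|\mathbb 1_Qh_s\|_2\|\mathbb 1_{Q\cup Q'}\varphi\|_2$. By Cauchy–Schwarz, its norm on the range of $\Pi$ is at most $C\rho^{7\eta}(\Lambda/\rho)^{1/2}$.

The cubic part consists of $\rho^{-1}\int\overline{h_s(x)}\,d\Gamma_b(U_x)b_x\,dx$ and its adjoint. On the range of $\Pi$ these have norm at most $C\rho^{-1+7\eta}(\Lambda\rho^{7\eta})^{1/2}$.

Each commutator with $\mathsf F$ replaces one field by $h_s$ or its conjugate. For $l\ge1$ this leaves bounded kernels, of degree at most one with a factor $\rho^{-1/2}$, or of degree at most two with a factor $\rho^{-1}$. These operators are bounded relative to $1+\mathcal N_b/\rho$, which is at most $C\alpha^2$ on the range of $\Pi$. This proves (2.29).

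The Heisenberg derivative of $\mathsf F^k$ is
$$
\sum_{l=0}^{\min(3,k-1)}\binom k{l+1}\mathrm{ad}_{\mathsf F}^l(\mathcal R)\,\mathsf F^{k-1-l}.
$$
When it acts on $\Upsilon_s$, we may insert $\Pi$ in front of the powers of $\mathsf F$ at a cost $O(\rho^{-\infty})$. Indeed, $(1-\Pi)\mathsf F^i\Pi'=0$ for $i\le k$ and large $\rho$. On $(1-\Pi')\Upsilon_s$ we use Cauchy–Schwarz and the crude bound $\|\mathcal N_b^n\Upsilon_s\|\le C_nN^n\le C_n\rho^{3n}$.

Since $b_x\Upsilon_0=0$, we have $\|\mathsf F_0^k\Upsilon_0\|\le C_k$. Integration in time and induction on $k$ now give $\|\mathsf F_s^k\Upsilon_s\|\le C_k\alpha^k$ for $s\le t$. By density, the bound at $s=t$ extends to all unit vectors $h\in L^2$.

Let $h\perp\varphi_t$, so that $b(h)=a(h)$. The average of $(a(e^{i\theta}h)+a^*(e^{i\theta}h))^{2k}$ over $\theta$ is the sum of all products with $k$ creators and $k$ annihilators. Each product is a non-negative function of $a^*(h)a(h)$, and one of them is $(a^*(h)a(h))^k$. The $N$-particle component of $\Upsilon_t$ is $\sqrt{\pi_N}\,\Psi_t$. Therefore
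$$
\|a(h)\Psi_t\|^{2k}\le\langle\Psi_t,(a^*(h)a(h))^k\Psi_t\rangle\le C_k\rho^{3/2}\alpha^{2k}.
$$
Choosing $k\ge1/\eta$, we obtain for $X=q_t^{(\rm ref)}$
$$
\|X_2\|\le\|q_t\gamma_tq_t\|^{1/2}\le C\rho^{12\eta}\big(\rho^{-1/2}+\Lambda^{1/2}\rho^{-1}\big).
$$
The bracket is at most $2$, and $\rho^{24\eta-1/2}\le\Lambda^{-1/2}+\rho^{48\eta-1}\Lambda^{1/2}$. The theorem follows from (2.27) and (2.28). ∎

### 2.4 A Priori Propagation Estimates

**Lemma 2.5.** *Condition 1.1 implies (2.1).*

*Proof.* For $U\in C_c^\infty$ the Hartree equation has global Schwartz solutions, so only uniformity in $\Lambda$ is at issue. As in [DFPP], we compare with
$$
\widetilde\phi_t=e^{-itU*|\phi_0^{(\rm ref)}|^2}\phi_0^{(\rm ref)}.
$$
It satisfies $\|\partial^\alpha\widetilde\phi_t\|_\infty\le C_\alpha L^{-|\alpha|}$ and $\|\Delta\widetilde\phi_t\|_{H^n}\le C_n$.

In this proof let $u=\varphi-\widetilde\phi$. Then $i\partial_tu=-\frac12\Delta u+Au+B$, where
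$$
A=U*|\varphi|^2,\qquad B=B'+B'',\qquad B'=\widetilde\phi\;U*(\bar\varphi u),\qquad B''=\widetilde\phi\;U*(\widetilde\phi\bar u)-\tfrac12\Delta\widetilde\phi.
$$
Consider the classical counterpart of $\mathcal E$,
$$
E=1+\|u\|_2^2+\tfrac12\|\nabla u\|_2^2+\tfrac12\iint U(x-y)\,|\varphi\otimes\varphi-\widetilde\phi\otimes\widetilde\phi|^2.
$$
As in (2.9), $\sum_Q\|\mathbb 1_Qu\|_2^4\le CE$. Consequently
$$
\|Au\|_2^2+\|B'\|_2^2+\|B''\|_{H^1}^2\le CE.
$$
Since $\partial_{\bar u}E=(1-\frac12\Delta+A)u+B'$, we have
$$
\dot E=\partial_tE+2\Im\langle(-\tfrac12\Delta+A)u,B''\rangle+2\Im\langle u+B',B\rangle\le CE.
$$
Here $\partial_tE$ is taken at fixed $u$ and is at most $CE^{1/2}\|u\|_2$. As $E(0)\le C$, we get $\|u\|_2\le C$.

It follows that all derivatives of $A$ are bounded and that $\|B\|_{H^n}\le C_n$. Differentiating the equation gives $\|u\|_{H^n}\le C_n$, and Sobolev's inequality bounds all derivatives of $\varphi_t$. The same argument with $\epsilon_0=0$ applies to $e^{-it\|U\|_1}\phi_t^{(\rm ref)}$.

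Next commute $(x/L)^\alpha\partial^\beta$ with $-\frac12\Delta+A$. This gives a linear Grönwall inequality for
$$
\sum_{|\alpha|+|\beta|\le n}\|(x/L)^\alpha\partial^\beta\varphi_t\|_2,
$$
whose initial value is at most $C_n\Lambda^{1/2}$. The second bound in (2.1) follows.

Finally,
$$
i\partial_t\epsilon=\big(-\tfrac12\Delta+A-\|U\|_1\big)\epsilon+\phi^{(\rm ref)}\;U*\Re\big(\overline{(2\phi^{(\rm ref)}+\epsilon)}\,\epsilon\big).
$$
We already know that $2\phi^{(\rm ref)}+\epsilon$ is bounded, and $U$ has compact support. The same commutator argument therefore bounds $\sum_{|\alpha|+|\beta|\le2}\|x^\alpha\partial^\beta\epsilon_t\|_2$ by a constant. Hence $\|\epsilon_t\|_1+\|\epsilon_t\|_2\le C\|\langle x\rangle^2\epsilon_t\|_2\le C$. ∎

## 3 Appendix

We justify the standard rules used in Section 2.

**Rules (W1)–(W3).** If $F=\sum|F_l|^2$ with $F_l$ holomorphic, then ${:}FG{:}=\sum({:}F_l{:})^*\,{:}G{:}\,{:}F_l{:}$. Products of such sums of squares are again sums of squares. Together with $G^k-F^k=(G-F)\sum_iG^iF^{k-1-i}$, this gives (W1).

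A monomial of degree $d$ with kernel $X$ supported in $Q_1,\dots,Q_d$ is bounded as a form by $\|X\|(1+\nu_{Q_1\cup\dots\cup Q_d})^{d/2}$, up to a constant depending on $d$. This is at most $C\|X\|\sum_i(1+\nu_{Q_i})^{d/2}$. Summation over the cubes gives (W2).

On a sector with a fixed number of bad particles, ${:}\langle u,Xu\rangle^k{:}$ is the sum of $X_{i_1}\cdots X_{i_k}$ over distinct indices. The factors commute and lie between $0$ and $\|X\|$. Summing over one index at a time gives (W3).

**Formula (2.5).** By Wick's theorem, $i[\widetilde H,{:}F{:}]$ contains only single and double contractions. The single contractions differentiate $F$ along $i\partial_t\psi=(K+A)\psi$. For $u=\psi-f_t$ this equation reads $i\partial_tu=Ku+Au+B$. The double contractions give
$$
-\frac i{2\rho}\iint U(x-y)\psi(x)\psi(y)\,\partial_{u(x)}\partial_{u(y)}F
$$
and its complex conjugate.

In each particle sector, $H$ and $\widetilde H$ have real Weyl symbols whose derivatives of order at least two are bounded. Their commutators with powers of the harmonic oscillator are bounded by the same powers. They are therefore essentially self-adjoint on Schwartz space by Nelson's commutator theorem [ReS, Theorem X.37], and their groups preserve that space by Grönwall's lemma.

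We compute on these spaces. For fixed parameters, the observables above and their Heisenberg derivatives are bounded by powers of the conserved particle number, which has Poisson tails in $\Upsilon_0$. So the sums over sectors converge. The one exception is $d\Gamma_a(\ell^{2n})$, for which the Grönwall estimate is made in each sector separately.

**Rules (S1)–(S4).** We use the following fact [Zw, Section 4.4]: for a non-degenerate real quadratic form $\mathsf q$, the Fourier multipliers $e^{i\theta\mathsf q(-i\nabla)}$ are continuous on $S(m)$, uniformly for $0\le\theta\le1$. The Moyal product is such a multiplier at $\theta=1$, applied to $\sigma\otimes\sigma'$ and restricted to the diagonal. Taylor's formula in $\theta$ gives (S1).

The Wigner function of the pair $e_Y,e_{Y'}$ is a Gaussian centered at their midpoint and oscillating with frequency $|Y-Y'|$. For $X\in S(m)$, integration by parts gives
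$$
|\langle e_Y,Xe_{Y'}\rangle|\le C\,m(Y)^{1/2}m(Y')^{1/2}\langle Y-Y'\rangle^{-\infty}.
$$
Schur's test yields the form bound in (S2). For the block bound, apply it and (S1) to $X$ placed between smooth cutoffs around $Q$ and $Q'$.

For (S3), compose $X$ with multiplication by $h$. The result lies in $S(mm'\langle\xi\rangle^n)$, and so does its Kohn–Nirenberg symbol, by the fact quoted above. The value of that symbol at $\xi=0$ is $Xh$.

Finally, the Weyl symbol of $(2\pi)^{-3}|e_Y\rangle\langle e_Y|$ is $\pi^{-3}e^{-|\cdot-Y|^2}$. This Gaussian is even about $Y$, so Taylor's formula gives (S4).
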